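\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}

\title{A short proof of the second order upper bound for hard-sphere bosons in the Gross-Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the upper bound of Basti, Cenatiempo, Olgiati, Pasqualetti and Schlein on the ground state energy of $N$ bosons on the unit torus with a hard core of radius $\fa/N$. The error is $\cO(N^{-1/2})$. The trial state is a single Jastrow product with an explicit pair function. Its probability density is bounded in $L^4$, uniformly in $N$, and this suffices to compute its energy. No second quantization, Bogoliubov transformation, cluster expansion or intermediate length scale is needed.
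\end{abstract}

\section{Introduction and main result}

For a dilute Bose gas with density $\rho$ and scattering length $\fa$, the Lee-Huang-Yang formula \cite{LHY} gives the ground state energy per particle as
\begin{equation}\label{eq:LHY}
4\pi\fa\rho\Big[1+\frac{128}{15\sqrt\pi}(\rho\fa^3)^{1/2}+\dots\Big].
\end{equation}
The first term was established in \cite{Dy,LY}. For the second, lower bounds are due to \cite{FS1,FS2} and upper bounds for integrable potentials to \cite{YY,BCS}. The upper bound for hard spheres took longer. The correct order was reached in \cite{BCGOPS}, and the correct constant in \cite{BBCOS1}; see \cite{BBCOS2} for general potentials.

In the Gross-Pitaevskii regime, $N$ particles occupy a unit volume and the scattering length is $\fa/N$. For potentials in $L^3$, the counterpart of \eqref{eq:LHY} was proved in \cite{BBCS}. Simpler proofs appeared in \cite{HST,Br}, and the next order was found in \cite{COSS}. These works exclude hard spheres, for which the second order upper bound was obtained in \cite{BCOPS}. Here we prove that bound by a different and much shorter argument.

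Let $\Lambda$ be the unit torus, identified with $[-\frac12,\frac12]^3$, and let $|x|$ be the distance of $x\in\Lambda$ from the origin. Given $\fa>0$, set
\begin{equation}\label{eq:gs}
E_N^{\rm hs}=\inf\frac{1}{\|\Psi\|_2^2}\sum_{j=1}^N\|\nabla_{x_j}\Psi\|_2^2 .
\end{equation}
The infimum runs over the non-zero, permutation symmetric $\Psi\in H^1(\Lambda^N)$ that vanish whenever $|x_i-x_j|\le\fa/N$ for some $i\ne j$. We write $\Lambda_+^*=2\pi\bZ^3\setminus\{0\}$ and
\begin{equation}\label{eq:eL}
e_\Lambda=2-4\lim_{M\to\infty}\sum_{\substack{n\in\bZ^3\setminus\{0\}:\\ |n_1|,|n_2|,|n_3|\le M}}\frac{\cos|n|}{n^2}.
\end{equation}
The existence of the limit is shown in Appendix \ref{app}.

\begin{theorem}\label{thm:main}
For every $\fa>0$ there is $C>0$ such that, for all sufficiently large $N$,
\begin{equation}\label{eq:main}
\begin{split}
E_N^{\rm hs}\le\;&4\pi\fa(N-1)+e_\Lambda\fa^2\\
&-\frac12\sum_{p\in\Lambda_+^*}\Big[p^2+8\pi\fa-\sqrt{|p|^4+16\pi\fa p^2}-\frac{(8\pi\fa)^2}{2p^2}\Big]+CN^{-1/2}.
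\end{split}
\end{equation}
\end{theorem}

{\it Remarks.}

\medskip

1) This is \cite[Theorem 1.1]{BCOPS}, with the error $N^{-\varepsilon}$ sharpened to $N^{-1/2}$ and with one misprint corrected. In the arXiv versions of \cite{BCOPS,BBCS,COSS}, the definition of $e_\Lambda$ is displayed without the factor $4$ in \eqref{eq:eL}. The constant actually derived in \cite{BCOPS}, at the end of the proof of Proposition 6.4, is $6\pi I_0$ with $I_0=\frac1{3\pi}-\frac2{3\pi}\lim\sum(\cdots)$, so it does contain this factor. We check in Appendix \ref{app} that it equals \eqref{eq:eL}. The value $e_\Lambda=4\pi\cdot2.837\ldots$ also agrees with the finite volume correction known for two particles \cite{Lu}. Omitting the $4$ would give a smaller constant. The corresponding inequality is not what the argument of \cite{BCOPS} yields, and we do not claim it.

\medskip

2) No smallness of $\fa$ is required. However, our constants grow rapidly with $\fa$, so the proof does not recover the results of \cite{BBCOS1,BBCOS2} on the thermodynamic limit.

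\bigskip

The hard-core condition is easily imposed on a product $\prod_{i<j}f(x_i-x_j)$, known as a Jastrow factor \cite{Bi,Di,J}. To obtain the second order energy, $f$ must carry correlations across the whole torus, and the product then seems hard to control. For this reason, \cite{BCOPS} cuts $f$ off at a short distance and generates the remaining correlations with Bogoliubov transformations. This leads to an effective Hamiltonian, which has to be renormalized and diagonalized, and to regularity estimates involving up to six particles. The trial state of \cite{BBCOS1} also combines a short-range Jastrow factor with a Bogoliubov transformation. A pure Jastrow factor is used in \cite{BCGOPS}, but the expansion employed there restricts the range of $f$ and misses the constant.

We work with a pure Jastrow factor and no cutoff. The proof rests on two observations. First, the square of the product is essentially the Gibbs weight of a classical mean-field gas with a square integrable interaction of positive type. It is therefore bounded in $L^4(\Lambda^N)$, uniformly in $N$. H\"older's inequality then determines the three-particle distribution up to $\cO(N^{-3/2})$, apart from one unknown pair correlation $c$ of size $1/N$. Second, although $c$ contributes at order one to both the two-body and the three-body part of the energy, these contributions cancel for our choice of $f$. Thus $c$ never has to be computed.

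Both ingredients have precedents. Our pair function is a version of one long known in physics \cite{BZ,LHY,RC}. Uniform bounds on mean-field partition functions with singular interactions appear in \cite{GR,DG,DJ,WZ,DGR}, and \cite{DJ} points out that they give $L^p$ bounds on the Gibbs density. The upper bound in Lemma \ref{lm:norms} is of this type; we include a direct proof.

Section \ref{sec:trial} defines the trial state and expresses its energy through the three-particle distribution. Section \ref{sec:bounds} estimates this distribution, and Section \ref{sec:proof} completes the proof. Appendix \ref{app} contains the facts we need about the pair function.

\section{The trial state and its energy}\label{sec:trial}

From now on $N$ is large, and constants depend only on $\fa$. For a function $F$ on $\Lambda$ we abbreviate $F_{ij}=F(x_i-x_j)$.

For $p\in\Lambda_+^*$, let $\widehat w_p=\frac12\big(\sqrt{1+16\pi\fa/p^2}-1\big)$ be the positive solution of
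\begin{equation}\label{eq:ric}
p^2\widehat w_p+p^2\widehat w_p^{\,2}=4\pi\fa .
\end{equation}
Since $\widehat w_p\le4\pi\fa/p^2$, the series
\[
w(x)=\sum_{p\in\Lambda_+^*}\widehat w_p\,e^{ip\cdot x},\qquad
k(x)=\sum_{p\in\Lambda_+^*}p^2\widehat w_p^{\,2}\,e^{ip\cdot x}
\]
define real, even functions in $L^2(\Lambda)$ with mean zero. They do not depend on $N$.

\begin{lemma}\label{lm:w}
(i) The function $w$ is $C^2$ on $\Lambda\setminus\{0\}$, and $w(x)-\fa/|x|$ extends to a Lipschitz function on $\Lambda$. Its value at the origin is $-b$, where
\begin{equation}\label{eq:b}
b=\frac{e_\Lambda\fa}{4\pi}+\sum_{p\in\Lambda_+^*}\widehat w_p^{\,2}.
\end{equation}
(ii) For every $\varepsilon>0$ we can write $w=u+\theta$, where $u\in L^2(\Lambda)$ is even, $\int u=0$, $u\ge-\varepsilon$, and $\theta$ has non-negative, summable Fourier coefficients.
\end{lemma}

The proof, a comparison with the Yukawa potential, is given in Appendix \ref{app}. By \eqref{eq:ric} and by the definition of $k$, respectively,
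\begin{equation}\label{eq:k}
\Delta w=4\pi\fa+k\quad\text{on }\Lambda\setminus\{0\},\qquad
\int(\nabla w)_{12}\cdot(\nabla w)_{13}\,dx_1=k_{23}.
\end{equation}
The cancellation described in the introduction occurs because the same function $k$ appears in both identities. Lemma \ref{lm:w} gives $|\nabla w(x)|\le C|x|^{-2}$, so the second identity implies $|k(x)|\le C/|x|$. The lemma also shows that
\begin{equation}\label{eq:m}
m:=\min_{0<|x|\le\fa/N}w(x)=N-b+\cO(N^{-1}).
\end{equation}
We define
\begin{equation}\label{eq:trial}
\omega=\frac wm,\qquad f=\max\{1-\omega,0\},\qquad \Psi_n=\prod_{1\le i<j\le n}f_{ij}\quad(n\le N).
\end{equation}
The function $f$ is even and Lipschitz, and it vanishes for $|x|\le\fa/N$. Hence $\Psi_N$ is admissible in \eqref{eq:gs}. This is our trial state.

By Lemma \ref{lm:w} and \eqref{eq:m},
\begin{equation}\label{eq:om}
-\frac CN\le\omega(x)\le\frac{C}{N|x|},\qquad|\nabla\omega(x)|\le\frac{C}{N|x|^2}.
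\end{equation}
Put $g=f^2-1$. Distinguishing the cases $|\omega|\le1$ and $\omega>1$, we find
\begin{equation}\label{eq:fg}
|f-1|+|g|\le C\min\{1,|\omega|\},\qquad
|f-1+\omega|+|g+2\omega|\le C|\omega|\min\{1,|\omega|\}.
\end{equation}
Since $\int\omega=0$, it follows that
\begin{equation}\label{eq:gint}
\Big|\int g\Big|+\int g^2\le CN^{-2},\qquad \int g^4\le CN^{-3}.
\end{equation}

To compute the energy, we introduce
\[
B=f\nabla f=-f\nabla\omega,\qquad V=f\Delta\omega=\frac{(4\pi\fa+k)f}{m}.
\]
Because $f$ vanishes near the origin, $B$ is Lipschitz. It satisfies $\int B=\frac12\int\nabla f^2=0$ and, almost everywhere, $|\nabla f|^2=V+\operatorname{div}B$. Let $\Pi_j$ be the product $\Psi_N^2$ with the factor $f_{1j}^2$ left out, and let $\Pi_{jl}$ be the product with both $f_{1j}^2$ and $f_{1l}^2$ left out. With $j,l$ ranging over $2,\dots,N$,
\[
\begin{split}
\|\nabla_{x_1}\Psi_N\|_2^2&=\sum_{j}\int|\nabla f|^2_{1j}\,\Pi_j+\sum_{j\ne l}\int B_{1j}\cdot B_{1l}\,\Pi_{jl}\\
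&=\sum_{j}\int V_{1j}\,\Pi_j-\sum_{j\ne l}\int B_{1j}\cdot B_{1l}\,\Pi_{jl}.
\end{split}
\]
In the second step we integrated by parts, using $\nabla_{x_1}\Pi_j=2\sum_{l\ne j}B_{1l}\Pi_{jl}$. (A more general form of this identity appears in \cite[Section 2]{BCOPS}.)

Next, we integrate out all but three particles. For $y\in\Lambda^{N-3}$, set $P_x(y)=\prod_{j=1}^{N-3}f^2(x-y_j)$ and
\begin{equation}\label{eq:Y}
Y(x_1,x_2,x_3)=\frac1{\|\Psi_N\|_2^2}\int P_{x_1}P_{x_2}P_{x_3}\,\Psi_{N-3}^2\,dy .
\end{equation}
Then $f_{12}^2f_{13}^2f_{23}^2Y$ is the probability density of three particles in the trial state. By permutation symmetry,
\begin{equation}\label{eq:en}
\frac{1}{\|\Psi_N\|_2^2}\sum_{j=1}^N\|\nabla_{x_j}\Psi_N\|_2^2=N(N-1)\big[T_2-(N-2)T_3\big],
\end{equation}
where
\[
T_2=\int_{\Lambda^3}V_{12}\,f_{13}^2f_{23}^2\,Y,\qquad
T_3=\int_{\Lambda^3}B_{12}\cdot B_{13}\,f_{23}^2\,Y .
\]

\section{Bounds on the three-particle distribution}\label{sec:bounds}

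The following proposition contains all the many-body information we need.

\begin{prop}\label{prop:Y}
There is an even function $c$ on $\Lambda$, depending on $N$, with $\int c=0$ and $\|c\|_\infty\le C/N$, such that, uniformly in all variables,
\begin{align}
Y&=1+c_{12}+c_{13}+c_{23}+\cO(N^{-3/2}),\label{eq:Y3}\\
\int f_{13}^2f_{23}^2\,Y\,dx_3&=1+c_{12}+\cO(N^{-3/2}).\label{eq:Y2}
\end{align}
\end{prop}

Its proof compares the trial state with independent particles, by means of the next lemma.

\begin{lemma}\label{lm:norms}
We have $\|\Psi_N\|_2\ge1/C$, and $\|\Psi_n\|_8\le C$ for all $n\le N$.
\end{lemma}

\begin{proof}
{\it Lower bound.} Since $\int\omega=0$, the functions $\omega_{ij}$, $i<j$, are mutually orthogonal in $L^2(\Lambda^N)$. Therefore $X=\sum_{i<j}(\omega_{ij}+\omega_{ij}^2)$ satisfies
\[
\|X\|_1\le N\|\omega\|_2+N^2\|\omega\|_2^2\le C_0 .
\]
By Markov's inequality, $X\le4C_0$ on a set of measure at least $3/4$. By \eqref{eq:om}, the set where some $\omega_{ij}$ exceeds $1/2$ has measure at most $CN^2N^{-3}$. Since $1-t\ge e^{-t-t^2}$ for $t\le1/2$, we get $\Psi_N\ge e^{-X}\ge e^{-4C_0}$ on a set of measure at least $1/2$.

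\medskip

{\it Upper bound.} Write $w=u+\theta$ as in Lemma \ref{lm:w}, with $\varepsilon=1/50$. (A similar splitting is used in \cite{GR}.) The regular part is handled by Onsager's argument \cite{On}: from $\widehat\theta\ge0$ we get $\sum_{i,j\le n}\theta_{ij}\ge0$, that is, $\sum_{i<j\le n}\theta_{ij}\ge-n\theta(0)/2$. Together with $f\le e^{-\omega}$, this gives
\[
\|\Psi_n\|_8^8\le CQ_n,\qquad\text{where}\quad Q_n=\int_{\Lambda^n}\exp\Big(\sum_{i<j\le n}v_{ij}\Big),\quad v=-\frac{8u}{m}.
\]
The function $v$ is even and has mean zero. For large $N$,
\[
v\le\frac1{5N},\qquad\|v\|_1=2\int\max\{v,0\}\le\frac2{5N},\qquad\|v\|_2\le\frac CN .
\]

We bound $Q_n$ by adding one particle at a time, as in the cavity method. Let $\bE_n$ be the expectation with respect to the density $Q_n^{-1}\exp(\sum_{i<j\le n}v_{ij})$, and set
\[
h_n(x)=\sum_{j=1}^nv(x-x_j),\qquad\sigma_n=\bE_n\|h_n\|_2^2 .
\]
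Then $\int h_n=0$ and $h_n\le1/5$. Since $1+t\le e^t\le1+t+t^2$ for $t\le1$, we have, for $n<N$,
\begin{equation}\label{eq:ratio}
1\le\frac{Q_{n+1}}{Q_n}=\bE_n\int e^{h_n(x)}dx\le1+\sigma_n .
\end{equation}
From $\|h_{n+1}\|_2^2=\sum_{i,j\le n+1}(v*v)_{ij}$ and permutation symmetry,
\[
\begin{split}
\frac{\sigma_{n+1}}{n+1}&=\|v\|_2^2+\bE_{n+1}\big[(v*h_n)(x_{n+1})\big]\\
&=\|v\|_2^2+\frac{Q_n}{Q_{n+1}}\,\bE_n\int(v*h_n)(x)\,\big(e^{h_n(x)}-1\big)\,dx .
\end{split}
\]
We could subtract $1$ because $v*h_n$ has mean zero. Now $Q_n\le Q_{n+1}$, $\|v*h_n\|_2\le\|v\|_1\|h_n\|_2$ and $|e^{h_n}-1|\le e^{1/5}|h_n|$. By the Cauchy-Schwarz inequality,
\[
\sigma_{n+1}\le N\|v\|_2^2+\tfrac25e^{1/5}\sigma_n\le N\|v\|_2^2+\tfrac12\sigma_n .
\]
Starting from $\sigma_1=\|v\|_2^2$, we obtain $\sigma_n\le2N\|v\|_2^2\le C/N$ for all $n\le N$. As $Q_1=1$, \eqref{eq:ratio} yields $Q_n\le(1+C/N)^N\le e^C$.
\end{proof}

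\begin{proof}[Proof of Proposition \ref{prop:Y}]
Let $n=N-3$ and $\phi_x=P_x-1$. For $l=0,\dots,4$, \eqref{eq:gint} and $|g|\le C$ give $\int f^{2l}=1+\cO(N^{-2})$. Hence
\[
\int P_x^{\,l}\,dy=\Big(\int f^{2l}\Big)^n=1+n\int(f^{2l}-1)+\cO(N^{-2}).
\]
We multiply by $(-1)^l\binom4l$ and sum over $l$. Using \eqref{eq:gint} again, we find
\[
\int\phi_x^4\,dy=n\int g^4+\cO(N^{-2})\le CN^{-2}.
\]
Write $\langle F\rangle=\|\Psi_N\|_2^{-2}\int F\,\Psi_n^2\,dy$. By H\"older's inequality and Lemma \ref{lm:norms}, for $j=0,1,2,3$,
\begin{equation}\label{eq:holder}
\big|\langle\phi_{x_1}\cdots\phi_{x_j}\rangle\big|\le\frac{\|\Psi_n^2\|_4}{\|\Psi_N\|_2^2}\prod_{i=1}^j\|\phi_{x_i}\|_4\le CN^{-j/2}.
\end{equation}

We now expand $Y=\langle(1+\phi_{x_1})(1+\phi_{x_2})(1+\phi_{x_3})\rangle$. By translation invariance, $\langle\phi_x\rangle$ does not depend on $x$, and $\langle\phi_{x_1}\phi_{x_2}\rangle$ is an even function of $x_1-x_2$. Let $c$ be this function minus its mean. Then \eqref{eq:holder} gives $\|c\|_\infty\le C/N$ and
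\[
Y=\gamma+c_{12}+c_{13}+c_{23}+\cO(N^{-3/2})
\]
for a constant $\gamma=\cO(1)$. By \eqref{eq:gint}, the function $x_3\mapsto f_{13}^2f_{23}^2-1=g_{13}+g_{23}+g_{13}g_{23}$ has integral $\cO(N^{-2})$ and $L^1$ norm $\cO(N^{-1})$. Since $\int c=0$, we deduce
\[
\int f_{13}^2f_{23}^2\,Y\,dx_3=\gamma+c_{12}+\cO(N^{-3/2}).
\]
Finally, we multiply by $f_{12}^2=1+g_{12}$ and integrate. The left side becomes $1$ and the right side becomes $\gamma+\cO(N^{-3/2})$. We may therefore replace $\gamma$ by $1$ in both formulas.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From \eqref{eq:om}, \eqref{eq:fg} and $\min\{1,|\omega|\}\le|\omega|^{1/2}$, we have
\begin{equation}\label{eq:lin}
|f-1+\omega|+|g+2\omega|\le\frac{C}{N^{3/2}|x|^{3/2}},\qquad
|B+\nabla\omega|\le\frac{C}{N^{3/2}|x|^{5/2}}.
\end{equation}

We begin with the two-body term. Since $|k(x)|\le C/|x|$, we have $\|V\|_1\le C/N$. Thus \eqref{eq:Y2} and \eqref{eq:lin} give
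\[
T_2=\int V(1+c)+\cO(N^{-5/2})=\frac1m\int(4\pi\fa+k)(1-\omega)(1+c)+\cO(N^{-5/2}).
\]
The product $\omega c$ contributes $\cO(N^{-3})$, and $k$, $\omega$, $c$ have mean zero. Hence
\begin{equation}\label{eq:T2}
T_2=\frac1m\Big[4\pi\fa+\int k\,(c-\omega)\Big]+\cO(N^{-5/2}).
\end{equation}

For the three-body term, we write $f_{23}^2Y=Y+g_{23}+g_{23}(Y-1)$. By \eqref{eq:Y3} and \eqref{eq:lin},
\[
f_{23}^2\,Y=1+c_{12}+c_{13}+(c-2\omega)_{23}+\cO\big(N^{-3/2}|x_2-x_3|^{-3/2}\big).
\]
The first three terms do not contribute to $T_3$, because each is independent of $x_2$ or of $x_3$, and $\int B=0$. The fourth term is bounded by $C/(N|x_2-x_3|)$. In its contribution we replace both factors $B$ by $-\nabla\omega$, using \eqref{eq:lin}. Since $|B|+|\nabla\omega|\le C/(N|x|^2)$, these replacements and the remainder term produce a total error of at most
\[
\frac{C}{N^{7/2}}\int_{\Lambda^2}\Big[\frac1{|x|^{5/2}|z|^2|x-z|}+\frac1{|x|^{2}|z|^2|x-z|^{3/2}}\Big]dz\,dx .
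\]
This integral is finite: integrating over $z$ leaves at most $C|x|^{-5/2}(1+|\log|x||)$. The second identity in \eqref{eq:k} now gives
\[
T_3=\frac1{m^2}\int k\,(c-2\omega)+\cO(N^{-7/2}).
\]
The last integral is $\cO(N^{-1})$, and $(N-2)/m=1+\cO(N^{-1})$. Therefore
\begin{equation}\label{eq:T3}
(N-2)\,T_3=\frac1m\int k\,(c-2\omega)+\cO(N^{-5/2}).
\end{equation}

When we insert \eqref{eq:T2} and \eqref{eq:T3} in \eqref{eq:en}, the unknown function $c$ cancels, and we obtain
\[
E_N^{\rm hs}\le\frac{N(N-1)}m\Big[4\pi\fa+\frac1m\int kw\Big]+CN^{-1/2}.
\]
By \eqref{eq:m}, $N/m=1+b/N+\cO(N^{-2})$. With \eqref{eq:b} and Parseval's identity, we arrive at
\[
E_N^{\rm hs}\le4\pi\fa(N-1)+e_\Lambda\fa^2+\sum_{p\in\Lambda_+^*}\big[4\pi\fa\,\widehat w_p^{\,2}+p^2\widehat w_p^{\,3}\big]+CN^{-1/2}.
\]
It remains to identify the summand. With $t=\widehat w_p$, we have $4\pi\fa=p^2(t+t^2)$ and $\sqrt{|p|^4+16\pi\fa p^2}=p^2(1+2t)$. Consequently,
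\[
-\frac12\Big[p^2+8\pi\fa-\sqrt{|p|^4+16\pi\fa p^2}-\frac{(8\pi\fa)^2}{2p^2}\Big]=p^2(2t^3+t^4)=4\pi\fa\,t^2+p^2t^3 .
\]
This proves \eqref{eq:main}.\qed

\appendix

\section{Properties of the pair function}\label{app}

\begin{proof}[Proof of Lemma \ref{lm:w}]
For $\mu>0$, let $G_\mu$ be the periodization of the Yukawa potential $e^{-\sqrt\mu|x|}/|x|$. It is positive and smooth away from the origin, $G_\mu(x)-1/|x|$ is Lipschitz, and its Fourier coefficients are $4\pi/(p^2+\mu)$. Set $u=\fa(G_\mu-4\pi/\mu)$ and $\theta=w-u$. Then $u$ is even, has mean zero and satisfies $u\ge-4\pi\fa/\mu$. Moreover $\widehat\theta_0=0$ and, by \eqref{eq:ric},
\[
\widehat\theta_p=\widehat w_p-\frac{4\pi\fa}{p^2+\mu}=\widehat w_p\,\frac{\mu-4\pi\fa+p^2\widehat w_p^{\,2}}{p^2+\mu},\qquad p\in\Lambda_+^* .
\]
For $\mu\ge4\pi\fa$ this gives $0\le\widehat\theta_p\le4\pi\fa\mu|p|^{-4}$. Taking $\mu$ large proves (ii). Taking instead $\mu=4\pi\fa$, we find $0\le\widehat\theta_p\le\widehat w_p^{\,3}\le C|p|^{-6}$. Then $\theta\in C^2(\Lambda)$, which proves the regularity statements in (i).

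We turn to \eqref{eq:b}. Let $G$ be the mean zero solution of $-\Delta G=4\pi(\delta-1)$, with Fourier coefficients $4\pi/p^2$ for $p\ne0$. It is smooth away from the origin, and $G(x)-1/|x|$ is smooth near the origin, where it takes a value $\xi$. By \eqref{eq:ric}, $w=\fa G-\sum_p\widehat w_p^{\,2}e^{ip\cdot x}$. So we have to show that
\begin{equation}\label{eq:xi}
e_\Lambda=-4\pi\xi .
\end{equation}

Let $r=1/(2\pi)$ and $H(x)=G(x)-|x|^{-1}\mathbf 1(|x|<r)$, so that $H(0)=\xi$. The subtracted function has integral $2\pi r^2$ and Fourier coefficients $4\pi(1-\cos(r|p|))/p^2$ for $p\ne0$. Hence
\[
\widehat H_0=-\frac1{2\pi},\qquad\widehat H_{2\pi n}=\frac{\cos|n|}{\pi n^2}\quad(n\in\bZ^3\setminus\{0\}).
\]
Both \eqref{eq:xi} and the existence of the limit in \eqref{eq:eL} thus follow if we prove that
\[
S_M(H):=\sum_{|n_1|,|n_2|,|n_3|\le M}\widehat H_{2\pi n}=\int_\Lambda H(t_1,t_2,t_3)\prod_{i=1}^3D_M(t_i)\,dt
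\]
converges to $H(0)$. Here $D_M(s)=\sin((2M+1)\pi s)/\sin(\pi s)$ is the Dirichlet kernel.

Let $\chi$ be smooth, supported in $|x|<r$ and equal to $1$ near the origin. Then $\chi H$ is smooth, so $S_M(\chi H)\to H(0)$. The function $(1-\chi)H$ vanishes near the origin and is smooth except for a jump across the sphere $|x|=r$. We split it into three pieces, according to which $|t_i|$ is largest. On the support of the first piece, $|t_1|$ is bounded away from zero. After division by $\sin(\pi t_1)$, this piece is therefore bounded and of bounded variation in $t_1$, uniformly in $t_2,t_3$. Its integral against $D_M(t_1)\,dt_1$ is thus $\cO(1/M)$. The other two pieces are treated in the same way. Since $\|D_M\|_1\le C\log M$, we conclude that $S_M((1-\chi)H)=\cO(M^{-1}\log^2M)$, which tends to zero.
\end{proof}

Finally, we justify Remark 1; this is not used in the proof of Theorem \ref{thm:main}. In the proof of \cite[Proposition 6.4]{BCOPS}, the constant that plays the role of $e_\Lambda$ comes out as $6\pi I_0$. The number $I_0$ enters there through the identity
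\[
-\frac{12\pi}{\ell_0^3}\sum_{p\in\Lambda_+^*}\frac{\widehat\chi_{\ell_0}(p)}{p^2}=6\pi\Big(I_0-\frac1{\ell_0}-\frac{4\pi}{15}\ell_0^2\Big),
\]
where $\chi_{\ell_0}$ is the characteristic function of a ball of small radius $\ell_0$. As $\ell_0\to0$, the left side equals $-3\ell_0^{-3}\int_{|x|<\ell_0}G=-6\pi/\ell_0-4\pi\xi+o(1)$. Hence $6\pi I_0=-4\pi\xi$, which by \eqref{eq:xi} is exactly the constant \eqref{eq:eL}.

\end{document}
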